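\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Aspl}{\mathcal A^{\mathrm{spl}}_r}
\newcommand{\Akot}{\mathcal A^{\mathrm{Kot}}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
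\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Lifting polarized abelian varieties with an action of a ring of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of what is known about abelian varieties in characteristic $p$ has been obtained by lifting them to characteristic zero. This began with Deuring \cite{De}, who lifted an elliptic curve together with one endomorphism. In higher dimension, Grothendieck showed that formal lifts always exist and that a polarization of degree prime to $p$ can be carried along, which makes the lift algebraic. An abelian variety need not have such a polarization, however, and when $p$ divides the degree the moduli space can be very singular. That every polarized abelian variety lifts nevertheless is a theorem of Mumford \cite{Mu} and Norman--Oort \cite{NO}. Norman and Oort also show that the ordinary locus is dense, and they compute the dimension of the $p$-rank strata.

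It is an old problem to decide when endomorphisms can be lifted as well; see \cite{Oo87}, and \cite{Yu02} for the action of a maximal order. For polarizations of degree prime to $p$ much is known. The moduli space is smooth if $p$ is unramified in the algebra of endomorphisms \cite{Ko}, and its generic Newton polygon was found by Wedhorn \cite{We}. At ramified primes we mention \cite{DP,Yu02,Go}, the splitting models of Pappas--Rapoport \cite{PR05}, and their study by Bijakowski--Hernandez \cite{BH23}. The theory of local models \cite{RZ} also reaches the polarizations which come from a parahoric level structure. A general polarization does not come from one, and for arbitrary degree the problem was, to our knowledge, solved only in the smallest ranks: for Hilbert--Blumenthal varieties by Yu \cite{Yu03}, and for complex multiplication, see \cite[Chapter 4]{CCO}. A related flatness theorem, for spaces of $p$-power isogenies at unramified primes, is due to Lee and Madapusi \cite{LM}.

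In this article we solve the problem for the ring of integers $\OO$ of any totally real or CM field $L$. There is no restriction on the dimension, on the degree of the polarization, on $p$, or on the ramification of $p$ in $L$. Write $a\mapsto\bar a$ for complex conjugation and $L^+$ for its fixed field. A \emph{polarized $\OO$-abelian scheme} is a triple $(A,\iota,\lambda)$, where $\iota:\OO\to\End(A)$ is a ring homomorphism and $\lambda$ is a polarization with $\lambda\iota(\bar a)=\iota(a)^\vee\lambda$. Its \emph{rank} is $h=2\dim A/[L:\QQ]$. Let $k$ be an algebraically closed field of characteristic $p$. A \emph{lift} of a triple over $k$ is a triple over the ring of integers of a finite extension of $W(k)[1/p]$ which reduces to it. For a ring homomorphism $\tau:\OO\to k$, let $\bar\tau$ be its composite with conjugation, $e_\tau$ the ramification index of $\ker\tau$, and $\Lie(A)_\tau$ the generalized eigenspace of $\tau$ in $\Lie(A)$.

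\begin{theorem}\label{thm:main}
A polarized $\OO$-abelian variety $(A,\iota,\lambda)$ of rank $h$ over $k$ has a lift if and only if
\[\dim\Lie(A)_\tau+\dim\Lie(A)_{\bar\tau}=e_\tau h\qquad\text{for all }\tau.\]
\end{theorem}

Every pair $(A,\iota)$ has a compatible polarization \cite[Lemma 9.2]{Ko}, so the same criterion decides whether $(A,\iota)$ lifts. The condition is automatic when all primes of $L^+$ above $p$ have residue field $\mathbb F_p$, since the $p$-divisible group at such a prime is isogenous to its dual. For $L=\QQ$ we thus recover the theorem of Mumford and Norman--Oort, and for $L$ imaginary quadratic we find that every triple lifts.

We can also say which signatures occur. Fix a finite extension $K$ of $W(k)[1/p]$ containing all conjugates of $L$. Put $\Sigma=\Hom(L,K)$, and let $\Sigma_\tau$ be the set of the $e_\tau$ embeddings which reduce to $\tau$. A \emph{signature} is a family of integers $r_\sigma\geq0$, for $\sigma\in\Sigma$, with $r_\sigma+r_{\bar\sigma}=h$. A lift has signature $r$ if $\sigma$ occurs with multiplicity $r_\sigma$ in the Lie algebra of its generic fiber. We say that an $\OO\otimes k$-module $U$ satisfies the \emph{Hodge condition} for $r$ if, for every $\tau$ and for a uniformizer $\pi$ at $\ker\tau$,
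\begin{equation}\label{eq:hodge}
\dim U_\tau/\pi^{|S|}U_\tau\ \geq\ \sum_{\sigma\in S}r_\sigma\quad\text{for all }S\subset\Sigma_\tau,\text{ with equality for }S=\Sigma_\tau.
\end{equation}
In the language of \cite{BH17}, the Hodge polygon lies above the Pappas--Rapoport polygon.

\begin{theorem}\label{thm:signature}
The triple $(A,\iota,\lambda)$ has a lift of signature $r$ if and only if $\Lie(A)$ satisfies the Hodge condition for $r$.
\end{theorem}

So the polarization never gives an obstruction of its own. This does not conflict with the spin condition of \cite{PR09} for ramified unitary groups: there the type of the kernel of $\lambda$ is prescribed, while here only its order is.

Both theorems follow from the study of a splitting model $\Aspl$ over $\OO_K$, which we define in section \ref{sec:model} for polarizations of any degree. Put
\[D=[L:\QQ]\,\frac{m(m+1)}2\ \text{ with }m=\frac h2\ \text{ if $L=L^+$},\qquad D=\frac12\sum_{\sigma\in\Sigma} r_\sigma r_{\bar\sigma}\ \text{ if $L\neq L^+$}.\]

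\begin{theorem}\label{thm:flat}
The special fiber of $\Aspl$ has pure dimension $D$ and lies in the closure of the generic fiber. If no prime of $L^+$ above $p$ ramifies in $L$, then $\Aspl$ is a flat local complete intersection over $\OO_K$.
\end{theorem}

When $p$ is unramified in $L$, the scheme $\Aspl$ is the usual moduli space defined by the Kottwitz determinant condition. Finally, suppose that $L$ is totally real and $p$ is arbitrary, and let $\Akot$ be the Hilbert--Siegel moduli space defined by that condition, for polarizations of any given degree. For a prime $v\mid p$ of $L$, let $f_v(A)$ be the \'etale height of $A[v^\infty]$ divided by $[L_v:\QQ_p]$.

\begin{theorem}\label{thm:ordinary}
The ordinary locus is dense in $\Akot\otimes k$. More precisely, given integers $0\leq f_v\leq m$, every irreducible component of the locus where $f_v(A)\leq f_v$ for all $v$ has dimension $D-\sum_v(m-f_v)$.
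\end{theorem}

As in Mumford's approach, we compare a lower bound for the dimension of the moduli space with an upper bound for that of its special fiber. The lower bound is proved in section \ref{sec:2}, by imposing the polarization one step at a time along a filtration of Pappas--Rapoport type. The polarization gives a degenerate pairing, so it is not clear that a filtration compatible with it exists. We prove this in section \ref{sec:3}, by deforming the pairing together with the Hodge filtration. The upper bound is proved in section \ref{sec:4}. It follows Oort's decomposition of a Newton stratum into central and isogeny directions \cite{Oo04}, and in the isogeny direction we can afford to forget the polarization. The Appendix shows that the order has to be maximal.

\section{Forms, splittings and moduli spaces}\label{sec:2}

\subsection{Notation}

We fix $h$ and a signature $r$. Let $\OO^+$ be the ring of integers of $L^+$ and $n=[L^+:\QQ]$. We have
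\[\OO\otimes\OO_K=\prod_\tau\OO_\tau,\qquad \OO_\tau=\OO_K[T]/(Q_\tau),\qquad Q_\tau=\prod_{\sigma\in\Sigma_\tau}(T-\sigma(\pi)),\]
where $T$ corresponds to a uniformizer $\pi$ at $\ker\tau$. There is a similar description of $\OO^+\otimes\OO_K$.

Choose $\sigma_1,\dots,\sigma_n\in\Sigma$ extending the $n$ embeddings of $L^+$, and let $t_i$ be a generator of the kernel of $\sigma_i:\OO^+\otimes\OO_K\to\OO_K$. For every $\OO_K$-algebra $R$, the ideal $(t_1\cdots t_i)$ of $\OO^+\otimes R$ is a direct factor as an $R$-module, and its annihilator is $(t_{i+1}\cdots t_n)$. In particular $t_1\cdots t_n=0$. The ring $B_i=(\OO\otimes\OO_K)/(t_i)$ is free over $\OO_K$, of rank $[L:L^+]$. Hence, in $\OO_\tau$, the element $t_i$ generates the same ideal as the product of the $T-\sigma(\pi)$ for $\sigma\in\{\sigma_i,\bar\sigma_i\}\cap\Sigma_\tau$.

We put $c_i=m(m-1)/2$ if $L=L^+$, and $c_i=r_{\sigma_i}r_{\bar\sigma_i}$ otherwise. In both cases
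\begin{equation}\label{eq:count}
D=D'-\sum_{i=1}^nc_i,\qquad\text{where}\quad D'=\sum_{\sigma\in\Sigma}r_\sigma(h-r_\sigma).
\end{equation}

\subsection{Forms}\label{sec:forms}

Let $R$ be an $\OO_K$-algebra, and $H$ an $\OO\otimes R$-module which is, locally on $R$, free of rank $h$.

\begin{definition}
A \emph{form} on $H$ is an $(\OO^+\otimes R)$-bilinear map $\Psi:H\times H\to\OO^+\otimes R$ such that $\Psi(x,x)=0$ and $\Psi(ax,y)=\Psi(x,\bar ay)$ for $a\in\OO$. It is allowed to be degenerate.
\end{definition}

In a basis $(x_j)$ we can write $\Psi(ax_j,bx_l)=g_{jl}(a\bar b)$, where $g_{jl}:\OO\otimes R\to\OO^+\otimes R$ is linear over $\OO^+\otimes R$. To give a form is to give arbitrary $g_{jl}$ for $j<l$, and $g_{jj}$ with $g_{jj}(1)=0$. Since $\OO$ and $\OO/\OO^+$ are projective over $\OO^+$, forms are parametrized by an affine space. In particular, a form on a free module over a quotient of $R$ lifts to $R$.

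Let $(A,\iota,\lambda)$ be a polarized $\OO$-abelian scheme of rank $h$ over $R$. Put $H=H_1^{dR}(A/R)$ and $\cF=\ker(H\to\Lie A)$. Over an algebraically closed field of characteristic $p$, the module $H$ is free of rank $h$: it is the reduction of the Dieudonn\'e module, which is torsion free of rank $h$ over a product of discrete valuation rings. By Nakayama's lemma, $H$ is locally free of rank $h$ over $\OO\otimes R$ in general.

Fix a generator $\delta$ of the $(\OO^+\otimes\OO_K)$-module $\Hom_{\OO_K}(\OO^+\otimes\OO_K,\OO_K)$. The $R$-valued pairing $\psi$ induced by $\lambda$ on $H$ can be written uniquely as $\delta\circ\Psi$, with $\Psi$ bilinear over $\OO^+\otimes R$. Then $\Psi$ is a form, even if $p=2$. Indeed, for $a\in\OO^+$ the symmetric homomorphism $\lambda\iota(a)$ comes \'etale locally from a line bundle \cite[\S1]{DP}. The pairing $\psi(ax,y)$ is, up to sign, the Chern class of this bundle in $H^2=\bigwedge^2H^1$, so it is alternating.

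Now let $R'\to R$ be a surjection of Artinian local $\OO_K$-algebras with residue field $k$, whose kernel has square zero and carries the trivial divided powers. The same arguments, with crystalline Chern classes \cite[\S5.1]{BBM}, show that the value $H'$ of the crystal of $A$ on $R'$ is free over $\OO\otimes R'$ and carries a form lifting $\Psi$. By Grothendieck--Messing theory \cite[Chapter V]{Me}, deformations of $(A,\iota)$ to $R'$ correspond to $\OO$-stable direct factors of $H'$ lifting $\cF$, and $\lambda$ extends if and only if the direct factor is isotropic.

\subsection{Splittings}

We order $\Sigma$ as $\sigma_1,\dots,\sigma_n$ if $L=L^+$, and as $\sigma_1,\bar\sigma_1,\dots,\sigma_n,\bar\sigma_n$ otherwise. The following notion comes from \cite{PR05}.

\begin{definition}
A \emph{splitting} of $H$ is a decreasing filtration by $\OO$-stable locally direct factors, starting from $H$, with one step for each $\sigma\in\Sigma$ in this order. The quotient at the step $\sigma$ is required to have rank $r_\sigma$, and $\OO$ acts on it through $\sigma$. We write $H_i$ for the term reached after the steps $\sigma_1,\dots,\sigma_i$ and their conjugates. Thus $H_0=H$, and $H_n$ is the last term.
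\end{definition}

The next lemma is well known; compare \cite{PR05} and \cite[\S2]{BH23}.

\begin{lemma}\label{lem:smooth}
The scheme of splittings of $H$ is smooth and projective over $R$, of relative dimension $D'$. For any splitting, $t_iH_{i-1}\subset H_i$, and $V_i=H_{i-1}/t_iH_{i-1}$ is locally free of rank $h$ over $B_i\otimes_{\OO_K}R$.
\end{lemma}

\begin{proof}
We work locally on $R$ and with one $\tau$ at a time. Write $H_\tau=P/Q_\tau P$ with $P=R[T]^h$. Suppose that some initial steps have been chosen, and let $P'\subset P$ be the inverse image of the term reached. Each quotient met so far has projective dimension at most one over $R[T]$, so $P'$ is projective of rank $h$. If $Q'$ is the product of the factors of $Q_\tau$ not yet used, then $Q_\tau P\subset Q'P'$. Hence the quotient of $P'/Q_\tau P$ by any product $Q''$ of unused factors is $P'/Q''P'$, which is locally free of rank $h$ over $R[T]/(Q'')$. This gives the claim on $V_i$, and the inclusion $t_iH_{i-1}\subset H_i$ follows from the description of $t_i$. It also shows that the next step $\sigma$ is the choice of a quotient of rank $r_\sigma$ of a locally free $R$-module of rank $h$. The scheme of splittings is therefore a tower of Grassmann bundles.
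\end{proof}

\begin{definition}
A splitting is \emph{compatible} with a form $\Psi$ if
\begin{equation}\label{eq:compat}
\Psi(H_i,H_i)\subset(t_1\cdots t_i)\qquad\text{for }1\leq i\leq n.
\end{equation}
\end{definition}

This is a closed condition, and for $i=n$ it says that $H_n$ is isotropic. Suppose that it holds for $i-1$. Dividing $\Psi$ by $t_1\cdots t_{i-1}$ and reducing modulo $t_i$, we get a well-defined alternating pairing $\Psi_i:V_i\times V_i\to R$. The condition for $i$ then says that the image of $H_i$ in $V_i$ is isotropic for $\Psi_i$.

\subsection{A single step}

We look at the universal instance of this last condition. Let $\cP_i$ be the $\OO_K$-scheme whose $R$-points are the following data on $V=(B_i\otimes_{\OO_K}R)^h$:
\begin{itemize}
\item an alternating pairing $\Psi:V\times V\to R$ with $\Psi(ax,y)=\Psi(x,\bar ay)$ for $a\in B_i$;
\item if $L=L^+$, a locally direct factor $F\subset V$ of rank $m$;
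\item if $L\neq L^+$, a filtration $V\supset V'\supset F$ by $B_i$-stable locally direct factors, with quotients of ranks $r_{\sigma_i}$, $r_{\bar\sigma_i}$ on which $B_i$ acts through $\sigma_i$, $\bar\sigma_i$.
\end{itemize}
It is the product of an affine space and a tower of Grassmann bundles, so it is smooth. Let $\cZ_i\subset\cP_i$ be the closed subscheme where $F$ is isotropic.

\begin{lemma}\label{lem:step}
The scheme $\cZ_i$ is irreducible of codimension $c_i$, with non-empty generic fiber. If $B_i$ is \'etale over $\OO_K$, it is locally defined by $c_i$ equations.
\end{lemma}

\begin{proof}
If $B_i=\OO_K$, isotropy amounts to $m(m-1)/2$ independent linear conditions on $\Psi$. If $B_i=\OO_K\times\OO_K$, then $\Psi$ is an arbitrary pairing between the two components of $V$, and isotropy amounts to $r_{\sigma_i}r_{\bar\sigma_i}$ independent linear conditions. In both cases $\cZ_i$ is a vector subbundle over the space of filtrations.

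There remains the case $B_i=\OO_K[\pi]/((\pi-\alpha)(\pi-\beta))$, where $\alpha=\sigma_i(\pi)$ and $\beta=\bar\sigma_i(\pi)$ lie in the maximal ideal and $\bar\pi=\alpha+\beta-\pi$. The generic fiber is as before, so we only have to show that it is dense. Fix a filtration $V\supset V'\supset F$ over $k$. There are a basis $(x_j)$ of $V$ and a partition $I_1,\dots,I_4$ of the indices such that this filtration is the reduction of the following one over $\OO_K$:
\[V'=\bigoplus_j f'_jB_ix_j,\qquad F=\bigoplus_jf_jB_ix_j,\]
where $(f'_j,f_j)$ is $(1,1)$, $(1,\pi-\beta)$, $(\pi-\alpha,\pi-\alpha)$, $(\pi-\alpha,0)$ on $I_1$, $I_2$, $I_3$, $I_4$ respectively.

In the notation of section \ref{sec:forms}, $F$ is isotropic if and only if each $g_{jl}$ kills the ideal $(f_j\bar f_l)$. Unless one index is in $I_2$ and the other in $I_3$, this ideal is $0$, $B_i$, $(\pi-\alpha)$ or $(\pi-\beta)$, hence a direct factor, and for $j=l$ it is $0$ or $B_i$. For $(j,l)\in I_2\times I_3$ it is contained in $\OO_K\cdot(\pi-\beta)$. Consequently a pairing over $k$ for which $F$ is isotropic lifts to a point of $\cZ_i(\OO_K)$, provided that $\Psi(\pi x_j,x_l)=0$ for all $(j,l)\in I_2\times I_3$.

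The pairings over $k$ for which $F$ is isotropic form a vector space, and on it the matrix $(\Psi(\pi x_j,x_l))_{j,l\in I_2}$ takes every symmetric value. So this matrix is invertible on a dense open subset. There we can arrange the required vanishing, by adding to each $x_l$, $l\in I_3$, a combination of the $x_j$, $j\in I_2$. This does not change the shape of the filtration over $k$. So a dense subset of our vector space lifts, which proves the lemma.
\end{proof}

\subsection{The splitting model}\label{sec:model}

Fix $d\geq1$ and an integer $\ell\geq3$ prime to $p$. Let $\cA$ be the moduli space over $\OO_K$ of polarized $\OO$-abelian schemes of rank $h$, with $\deg\lambda=d^2$ and with a full level $\ell$ structure. It is a quasi-projective scheme, finite over Mumford's moduli space (see \cite[\S5]{Ko}).

\begin{definition}
We let $\Aspl$ be the projective $\cA$-scheme classifying the splittings of $H=H_1^{dR}(A)$ which are compatible with $\Psi$ and satisfy $H_n=\cF$.
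\end{definition}

Its generic fiber is the open and closed part of $\cA\otimes K$ where the signature is $r$.

\begin{prop}\label{prop:lower}
The completed local ring of $\Aspl$ at a point $x\in\Aspl(k)$ has dimension at least $D+1$. If no prime of $L^+$ above $p$ ramifies in $L$, it is the quotient of $\OO_K[[X_1,\dots,X_{D'}]]$ by $D'-D$ elements.
\end{prop}

\begin{proof}
Consider the deformations of $A$, $\iota$ and the splitting, forgetting $\lambda$. They are pro-represented by a complete Noetherian local $\OO_K$-algebra $R$. By Grothendieck--Messing theory and Lemma \ref{lem:smooth}, $R\simeq\OO_K[[X_1,\dots,X_{D'}]]$. Let $H$, with its splitting, be the de Rham homology of the universal formal deformation.

Let $I\subset R$ be the ideal defining the locus where $\lambda$ extends. We apply section \ref{sec:forms} to the Artinian quotients of $R/I^2\to R/I$ and pass to the limit. This gives a form on $H/I^2H$, and we lift it in any way to a form $\Psi$ on $H$. Let $J\subset I$ be the ideal defining the locus where $H_n$ is isotropic for $\Psi$. Then $\lambda$ extends to $R/(J+I^2)$, so $J+I^2=I$, and $J=I$ by Nakayama's lemma.

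Let $R_i$ be the largest quotient of $R$ over which the first $i$ conditions \eqref{eq:compat} hold for $\Psi$. The last condition forces $I$ to vanish, and modulo $I$ the form $\Psi$ is that of $\lambda$. Hence $R_n$ is the completed local ring at $x$. Over $R_{i-1}$, the pairing $\Psi_i$, the splitting and a basis of $V_i$ define a morphism
\[\phi:Y=\Spec R_{i-1}\longrightarrow\cP_i,\qquad\text{with}\quad\Spec R_i=\phi^{-1}(\cZ_i).\]
If all $B_i$ are \'etale, the second assertion now follows from Lemma \ref{lem:step} and \eqref{eq:count}.

In general, let $s$ be the relative dimension of $\cP_i$, and $y$ the closed point of $Y$. By Lemma \ref{lem:step}, $Z=(\cZ_i)_{\mathrm{red}}$ is flat over $\OO_K$ of pure relative dimension $s-c_i$. So the local ring of $Y\times_{\OO_K}Z$ at $(y,\phi(y))$ has dimension $\dim Y+s-c_i$. The graph of $\phi$ is a section of the smooth morphism $Y\times_{\OO_K}\cP_i\to Y$, so it is locally defined by $s$ equations. It meets $Y\times_{\OO_K}Z$ in $\phi^{-1}(Z)$. Thus $\dim R_i\geq\dim R_{i-1}-c_i$, and \eqref{eq:count} gives the first assertion.
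\end{proof}

\section{The Hodge condition}\label{sec:3}

In this section we determine the image of $\Aspl(k)$ in $\cA(k)$. This is a question of linear algebra.

\begin{prop}\label{prop:exist}
Let $H$ be a free $\OO\otimes k$-module of rank $h$ with a form $\Psi$. Let $\cF\subset H$ be an isotropic submodule such that $H/\cF$ satisfies the Hodge condition for $r$. Then $H$ has a splitting compatible with $\Psi$, with $H_n=\cF$.
\end{prop}

Call $(\Psi,\cF)$ \emph{good} if such a splitting exists. Since the scheme of splittings is proper, being good is a closed condition in families. We will also use the Gale--Ryser theorem \cite{Ga} in the following form. Given non-negative integers $u_i$ and $w_j$, there is a matrix with entries in $\{0,1\}$, with row sums $u_i$ and column sums at most $w_j$, if and only if
\[\sum_{i\in I}u_i\leq\sum_j\min(w_j,|I|)\qquad\text{for every set $I$ of rows}.\]

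\subsection{Coordinates}

We can treat each local factor $\fo^+=k[t]/(t^{e^+})$ of $\OO^+\otimes k$ separately. Fix one, and a homomorphism $\tau$ above it. Put $e=e_\tau$ and $\fo=\OO_\tau\otimes k=k[\pi]/(\pi^e)$, and write
\[M=H_\tau,\qquad M'=H_{\bar\tau},\qquad F=\cF_\tau,\qquad F'=\cF_{\bar\tau}.\]
On this factor, a form is the same as a pairing $\langle\,,\rangle:M\times M'\to\fo$ of the following kind.
\begin{itemize}
\item[(S)] $L=L^+$. Here $\fo=\fo^+$, $\pi=t$, $M'=M$, and the pairing is alternating.
\item[(U)] $\tau\neq\bar\tau$. Here $\fo=\fo^+$, we take $\pi=t$, and the pairing is any bilinear map.
\item[(R)] $L\neq L^+$ and $\tau=\bar\tau$. Here $e=2e^+$, $\fo=\fo^+\oplus\fo^+\pi$, $M'=M$, and we take $t=\pi\bar\pi$. The pairing is hermitian, with $\langle x,x\rangle\in\fo^+$ for all $x$, and $\Psi(x,y)$ is the coefficient of $\pi$ in $\langle x,y\rangle$.
\end{itemize}
After renumbering the steps which concern this factor, we look for filtrations $M=M_0\supset\dots\supset M_{e^+}=F$ and $M'=M'_0\supset\dots\supset M'_{e^+}=F'$ with the prescribed quotients and with $\langle M_j,M'_j\rangle\subset t^j\fo$.

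Choose bases $(x_i)$ of $M$ and $(y_l)$ of $M'$ which are \emph{adapted}, in the sense that $F$ is generated by elements $n_i=\pi^{a_i}x_i$ and $F'$ by elements $n'_l=\pi^{e-b_l}y_l$, with $0\leq a_i,b_l\leq e$. In cases (S) and (R) we always take $y_l=x_l$, so that $b_l=e-a_l$. Isotropy means that $\langle x_i,y_l\rangle\in\pi^{b_l-a_i}\fo$ whenever $b_l>a_i$. For $0\leq j\leq e$, put
\[C_\tau(j)=\sum_i\min(a_i,j),\qquad C^*_\tau(j)=\sum_l\min(b_l,j),\qquad\Delta_\tau=C_\tau-C^*_\tau.\]
Let $P(j)$ be the sum of the $j$ largest $r_\sigma$ with $\sigma\in\Sigma_\tau$. The Hodge condition at $\tau$ says that $C_\tau\geq P$, with equality at $e$. We have $C^*_\tau(j)=C_{\bar\tau}(e-j)-C_{\bar\tau}(e)+hj$. So the Hodge condition at $\bar\tau$ says that $C^*_\tau\geq P$, with equality at $e$, and moreover
\begin{equation}\label{eq:sym}
\Delta_{\bar\tau}(e-j)=-\Delta_\tau(j).
\end{equation}

\subsection{Lowering the Hodge polygon}

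\begin{lemma}\label{lem:deform}
Suppose that $\Delta_\tau\neq0$. Then there is a family $(\Psi_u,\cF_u)$ of forms and isotropic submodules over the affine line, equal to $(\Psi,\cF)$ at $u=0$, with the following property. For $u\neq0$ the Hodge condition holds, and $\sum_j\big(C_\tau(j)+C_{\bar\tau}(j)\big)$ is strictly smaller than for $u=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym} we may assume, after exchanging $\tau$ and $\bar\tau$ if necessary, that $\Delta=\Delta_\tau$ has a positive maximum. Let $[\alpha,\beta]$ be a maximal interval of integers on which it is attained, so that $1\leq\alpha\leq\beta\leq e-1$. We have
\[\Delta(j)-\Delta(j-1)=\#\{i:a_i\geq j\}-\#\{l:b_l\geq j\}.\]
This is positive for $j=\alpha$, non-negative for $j=\beta$, and negative for $j=\beta+1$. Hence there is an index $i$ with $a_i=\beta$, and the sets
\[J=\{j\neq i:\alpha\leq a_j\leq\beta\},\qquad E=\{l:\alpha\leq b_l\leq\beta\}\]
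satisfy $|J|>|E|$.

For $j\in J$ and any $l$, the element $\langle\pi^{a_j-1}x_j,n'_l\rangle$ is killed by $\pi$. So it lies in the line $\pi^{e-1}\fo$, and it is zero if $b_l<\alpha$. As $|J|>|E|$, there is a non-trivial $k$-linear combination $z=\sum_{j\in J}\gamma_j\pi^{a_j-1}x_j$ such that
\begin{equation}\label{eq:z}
\langle z,n'_l\rangle=0\qquad\text{whenever }b_l\leq\beta.
\end{equation}
Choose $j$ with $\gamma_j\neq0$ and $a_j$ minimal, and replace $x_j$ by $\sum_{j'}\gamma_{j'}\pi^{a_{j'}-a_j}x_{j'}$. The basis is still adapted, and now $z=\pi^{a_j-1}x_j$. In cases (S) and (R) this replaces $n'_j$ by a combination of elements $n'_{j'}$ with $b_{j'}\leq b_j$, so \eqref{eq:z} remains true.

Let $F_u$ be the submodule generated by $n_i+uz$ and the $n_l$ with $l\neq i$. In case (U) we leave $F'$ unchanged. Since $\pi z=n_j$, the module $F_u$ is spanned by $n_i+uz$ and a fixed hyperplane of $F$, so it is a family of direct factors. For $u\neq0$, the exponents $a_j,a_i$ are replaced by $a_j-1,a_i+1$. This lowers $C_\tau$ by one on $[a_j,a_i]\subset[\alpha,\beta]$ and does not change it elsewhere. On this interval we had $C_\tau>C^*_\tau\geq P$, so the Hodge condition is preserved.

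It remains to deform the pairing. Let $l$ be any index, with $l\neq i$ in cases (S) and (R). If $b_l\leq\beta$, then $n_i+uz$ is orthogonal to $n'_l$ by \eqref{eq:z}. If $b_l>\beta$, then $\langle n_i,n'_l\rangle$ is a unit times $\pi^{\beta+e-b_l}\langle x_i,y_l\rangle$, where $\beta+e-b_l\leq e-1$, while $\langle z,n'_l\rangle\in\pi^{e-1}\fo$. So we can make $n_i+uz$ orthogonal to $n'_l$ by adding an element of $u\fo$ to the entry $\langle x_i,y_l\rangle$. In cases (S) and (R) we change $\langle x_l,x_i\rangle$ accordingly. The relations not involving $x_i$ are unaffected, and this finishes the proof in cases (S) and (U).

In case (R) we must also kill $q=\langle n_i+uz,n_i+uz\rangle\in u\fo^+[u]$, computed with the new pairing. By \eqref{eq:sym} we have $\Delta(e^+)=0$, so either $\alpha>e^+$ or $\beta<e^+$. If $\alpha>e^+$, then $n_i+uz$ is divisible by $\pi^{e^+}$, and $q=0$. Suppose that $\beta<e^+$. We have $\langle n_i,n_i\rangle=\langle n_j,n_j\rangle=0$, and $\langle n_i,n_j\rangle=-u\langle z,n_j\rangle$ is killed by $\pi$. Therefore
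\[tq=\langle\pi n_i+un_j,\pi n_i+un_j\rangle=0.\]
So $q$ is divisible by $ut^{e^+-1}$, and hence by $ut^\beta$. We can then cancel it by adding an element of $u\fo^+[u]$ to $\langle x_i,x_i\rangle$.
\end{proof}

\subsection{Construction of the splitting}

We now prove Proposition \ref{prop:exist}. By Lemma \ref{lem:deform}, induction and closedness, we may assume that $\Delta_\tau=0$. This means that the families $(a_i)$ and $(b_l)$ agree up to order.

The pairings for which $\cF$ is isotropic form a vector space, and this space now contains a perfect pairing. To get one, pair each $x_i$ with one $y_l$ having $b_l=a_i$, symmetrically in cases (S) and (R). The indices with $a_i=e/2$ are paired with themselves in case (R); in case (S) they are even in number, as $h$ is even, and are paired two by two. Perfect pairings are therefore dense, and by closedness we may assume that our pairing is perfect.

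By the Gale--Ryser theorem, the Hodge condition gives a matrix $(\epsilon_{i\sigma})$ with entries in $\{0,1\}$, with row sums $a_i$ and column sums $r_\sigma$, $\sigma\in\Sigma_\tau$.

\subsubsection{Case (U)}
Comparing lengths, we see that $F'$ is the orthogonal of $F$. So we can take for $(y_i)$ the basis dual to $(x_i)$, and then $b_i=a_i$. Let $s_i(j)$ be the sum of the first $j$ entries in row $i$ of $(\epsilon_{i\sigma})$. The filtrations
\[M_j=\bigoplus_i\pi^{s_i(j)}\fo x_i,\qquad M'_j=\bigoplus_i\pi^{j-s_i(j)}\fo y_i\]
have the required properties.

\subsubsection{Cases (S) and (R)}
We first split off planes. Suppose that the smallest exponent $a$ is less than $e/2$, and let $x$ be a basis vector with this exponent. There is a basis vector $y$ such that $\langle x,y\rangle$ is a unit. Its exponent is at least $e-a$ by isotropy, hence equal to $e-a$ by symmetry of the exponents. As $\langle x,x\rangle\in\pi^{e-2a}\fo$, the pairing is perfect on $\fo x\oplus\fo y$. Let $\xi x+\eta y$ be the orthogonal projection to this plane of another basis vector $x_l$. From $\langle x_l,x\rangle=\xi\langle x,x\rangle+\eta\langle y,x\rangle$ we get $\eta\in\pi^{e-a-a_l}\fo$. So $\pi^{a_l}(\xi x+\eta y)\in F$, and the basis stays adapted when we subtract this projection from $x_l$.

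Repeating this, we write $(M,F)$ as an orthogonal sum of a module $M^0$, on which $F$ is $\pi^{e/2}M^0$, and of planes $\fo x_\nu\oplus\fo y_\nu$ with exponents $a_\nu<e/2$ and $e-a_\nu$.

In case (S), $M^0$ is also an orthogonal sum of planes, with $a_\nu=e/2$. On each of the $m$ planes we let $M_j$ be generated by $\pi^{\min(j,a_\nu)}x_\nu$ and $\pi^{j-\min(j,a_\nu)}y_\nu$. This is a compatible splitting.

In case (R), put $d_\nu=e^+-a_\nu$, and $w_j=\min(r_{\sigma_j},r_{\bar\sigma_j})$ for $1\leq j\leq e^+$. Let $I$ be a set of planes. Summing the rows of $(\epsilon_{i\sigma})$ which belong to the $y_\nu$ with $\nu\in I$, we find
\[\sum_{\nu\in I}(e^++d_\nu)\leq\sum_{\sigma\in\Sigma_\tau}\min(r_\sigma,|I|)\leq e^+|I|+\sum_j\min(w_j,|I|).\]
By the Gale--Ryser theorem again, there is a matrix with entries in $\{0,1\}$, with row sums $d_\nu$ and column sums $w'_j\leq w_j$. Let $s_\nu(j)$ be the sum of the first $j$ entries in its row $\nu$, and put
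\[M_j=\pi^jM^0\oplus\bigoplus_\nu\left(\pi^{j-s_\nu(j)}\fo x_\nu\oplus\pi^{j+s_\nu(j)}\fo y_\nu\right).\]
Then $M_{e^+}=F$, and $\langle M_j,M_j\rangle\subset t^j\fo$ because $\langle x_\nu,x_\nu\rangle\in\pi^{2d_\nu}\fo$. The quotient $U=M_{j-1}/M_j$ has dimension $h$ and is killed by $\pi^2$, and $\dim\pi U=w'_j$. Since $w'_j\leq r_{\bar\sigma_j}\leq h-w'_j$, there is a subspace of dimension $r_{\bar\sigma_j}$ between $\pi U$ and the kernel of $\pi$ on $U$. Its inverse image is the intermediate term of the splitting. This proves Proposition \ref{prop:exist}.\qed

\section{The special fiber}\label{sec:4}

\subsection{A bound for the Newton strata}

Let $\Omega\supset k$ be an algebraically closed field. We say that an object over $\Omega$ \emph{depends on at most $s$ parameters} if it descends to an algebraically closed subfield of transcendence degree at most $s$ over $k$. Recall that homomorphisms of abelian varieties, and of $p$-divisible groups, do not change under an extension of algebraically closed fields.

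Let $(A,\iota,\lambda)$ be a polarized $\OO$-abelian variety of rank $h$ over $\Omega$. For a prime $v\mid p$ of $L$, put $n_v=[L_v:\QQ_p]$. Write the slopes of $A[v^\infty]$ as $\nu_{v,1}/n_v\geq\dots\geq\nu_{v,h}/n_v$, each repeated $n_v$ times, where $\mu_{p^\infty}$ has slope $1$. Up to $L_v$-linear isogeny, $A[v^\infty]$ is a sum of simple objects. A simple object of slope $\nu/n_v$ has height $an_v$, where $a$ is the denominator of $\nu$. We let $\df_v$ be $h$ minus the number of simple summands, and put
\[\varepsilon_v=\frac12\df_v\ \text{ if }L\neq L^+,\qquad\varepsilon_v=\frac12\df_v+\frac12\sum_{i=1}^h\min(\nu_{v,i},n_v-\nu_{v,i})\ \text{ if }L=L^+.\]
For $\kappa\in\QQ^h$ we write $\rho(\kappa)=\frac12\sum_{i<j}|\kappa_i-\kappa_j|$.

\begin{prop}\label{prop:upper}
A point of $\Aspl(\Omega)$ depends on at most $D-\sum_v\varepsilon_v$ parameters. In particular, $\dim(\Aspl\otimes k)\leq D$.
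\end{prop}

We first treat abelian varieties with constant $p$-divisible group, and then count the isogenies.

\subsection{Constant $p$-divisible groups}

Let $N$ be the covariant rational Dieudonn\'e module of $A$. Let $\fg\subset\End(N)$ be the sub-isocrystal of $L$-linear endomorphisms which are anti-self-adjoint for $\lambda$, and let $-c$ be the sum of its negative slopes, with multiplicities. The isocrystal $\End_L(N)$ has slopes $(\nu_{v,i}-\nu_{v,j})/n_v$, each repeated $n_v$ times. If $L\neq L^+$, multiplication by a purely imaginary element gives $\End_L(N)\simeq\fg\oplus\fg$, so that
\begin{equation}\label{eq:cU}
c=\sum_v\rho(\nu_v).
\end{equation}
If $L=L^+$, then $\fg$ is a twist of the symmetric square of $N$ over $L$, with slopes $\pm(\nu_{v,i}+\nu_{v,j}-n_v)/n_v$ for $i\leq j$, each repeated $n_v$ times. The overall sign is immaterial, because $\nu_v$ is invariant under $\nu\mapsto n_v-\nu$. Using this symmetry, we get
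\begin{equation}\label{eq:cS}
c=\sum_v\Big(\rho(\nu_v)+\frac14\sum_i|2\nu_{v,i}-n_v|\Big)=\frac{nm}2+\sum_v\Big(\rho(\nu_v)-\frac12\sum_i\min(\nu_{v,i},n_v-\nu_{v,i})\Big).
\end{equation}

The next lemma bounds the dimension of a central leaf. For $L=\QQ$ such leaves were introduced in \cite{Oo04}. As we need all primes and all degrees, we give a proof. It is based on the description of the self-quasi-isogenies of a $p$-divisible group in \cite[\S4]{CS}.

\begin{lemma}\label{lem:leaf}
Suppose that $A[p^\infty]\simeq X_0\otimes\Omega$ for a $p$-divisible group $X_0$ over $k$. Then $(A,\iota,\lambda)$ depends on at most $c$ parameters.
\end{lemma}

\begin{proof}
The action and the polarization descend to $X_0$, and we regard $N$ and $\fg$ as isocrystals over $k$. Choose a level structure, and let $S\subset\cA\otimes k$ be the reduced closure of the resulting point. We must show that $\dim S\leq c$. Let $s$ be a smooth closed point of $S$ near which the Newton polygon is constant. Let $(R,\fm)$ be the completed local ring of $S$ at $s$, and $X$ the $p$-divisible group over $R$.

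By a theorem of Oort and Zink \cite[Corollary 3.2]{OZ}, a $p$-divisible group with constant Newton polygon over the normal, simply connected scheme $\Spec R$ becomes isogenous to a constant one over the perfection $R^\perf$. Let $X_1\otimes R^\perf\to X\otimes R^\perf$ be such an isogeny. Choose an algebraically closed field containing $\Omega$ and $R^\perf$, compatibly with the function field of $S$. Over this field, our isomorphism $X_0\simeq X$ defines a quasi-isogeny $X_0\to X_1$, which descends to $k$. So our isomorphism comes from a quasi-isogeny
\[\theta:X_0\otimes R^\perf\longrightarrow X\otimes R^\perf.\]
The locus where a quasi-isogeny is an isogeny is closed \cite[Proposition 2.9]{RZ}. Applying this to $\theta$ and $\theta^{-1}$, we see that $\theta$ is an isomorphism. It respects $\iota$ and $\lambda$, since it does so generically.

Let $\mathfrak a\subset\fm^2$ be the ideal generated by the squares of a regular system of parameters, and put $T=R^\perf/\mathfrak aR^\perf$. The map $R\to T/\fm T$ factors through $k$. So over $T/\fm T$ the group $X$ is the base change of its fiber $X_s$, and $\gamma=\theta_s^{-1}\theta$ is an automorphism of $X_0\otimes T/\fm T$. As $\fm T$ is nilpotent, $\gamma$ lifts uniquely to a self-quasi-isogeny of $X_0\otimes T$. This lift respects $\iota$ and $\lambda$, and it is the identity over the residue field $k$.

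We now use two results of Scholze and Weinstein \cite[Theorem A and Proposition 3.1.3]{SW}. First, over the quotient of a perfect ring by a finitely generated ideal, the Dieudonn\'e functor is fully faithful up to isogeny. Second, if $Y$ is a connected $p$-divisible group of dimension $c$ over $k$, then $\widetilde Y=\Hom(\QQ_p/\ZZ_p,Y)[1/p]$ is represented by $\Spf k[[y_1^{1/p^\infty},\dots,y_c^{1/p^\infty}]]$. Put $B=A_{\mathrm{cris}}(T)[1/p]$. Then
\[\End(X_0\otimes T)[1/p]=(\End(N)\otimes B)^{\varphi=1},\]
and we decompose the right-hand side according to the slopes of $\End(N)$. The ring $A_{\mathrm{cris}}(T)$ is $p$-adically separated, and it is torsion free because $\mathfrak a$ is generated by a regular sequence. So the positive slopes contribute nothing. We have $B^{\varphi=1}=\QQ_p$, by full faithfulness for $\QQ_p/\ZZ_p$, so the slope zero contributes the constant endomorphisms. Hence an element which vanishes over $k$ lies in the part of negative slope, and is in particular nilpotent. Thus $\gamma-1$ is nilpotent, and
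\[\gamma-\gamma^{-1}\in(\fg^{<0}\otimes B)^{\varphi=1}=\widetilde Y(T).\]
Here $Y$ is a $p$-divisible group with covariant isocrystal $(\fg^{<0},p\varphi)$, which is connected of dimension $c$.

This point of $\widetilde Y(T)$ is given by $c$ nilpotent elements $y_i\in T$ with compatible $p$-power roots. Let $T'$ be the quotient of $T$ by all the $y_i^{1/p^j}$. It is the quotient by $\mathfrak a$ of the perfect ring $(\varprojlim_{x\mapsto x^p}T)/(y_i^{1/p^\infty})$, so the Dieudonn\'e functor is faithful over $T'$. Therefore $\gamma=\gamma^{-1}$ over $T'$. As $\gamma$ is unipotent, $\gamma=1$ over $T'$.

It follows that $\theta\theta_s^{-1}$ is an isomorphism $X_s\otimes T'\simeq X\otimes T'$ which is the identity modulo $\fm T'$. By the Serre--Tate theorem it comes from an isomorphism of abelian schemes, and by rigidity this respects the action, the polarization and the level structure. So the morphism $\Spec T'\to\cA$ factors through $s$, that is, $\fm T'=0$.

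Since $\fm$ is finitely generated, $\fm T\subset(y_1^{1/p^j},\dots,y_c^{1/p^j})$ for some $j$. Lift these generators to elements $z_i$ of the maximal ideal of $R^\perf$. For a large enough power $q$ of $p$, we get $\fm R'\subset(z_1,\dots,z_c)+\fm^2R'$ in the Noetherian local ring $R'=R^{1/q}$. By Nakayama's lemma $\fm R'\subset(z_1,\dots,z_c)$. Hence $\dim S=\dim R'\leq c$.
\end{proof}

\subsection{Isogenies}

We use two results of Zhu \cite[Theorem 3.1 and Proposition 2.3]{Zh} on the affine Grassmannian of $\mathrm{GL}_h$ over an arbitrary $p$-adic field.
\begin{itemize}
\item Let $\Phi$ be the Frobenius of an isocrystal of rank $h$ relative to this field, with Newton vector $\nu$ and defect $\df$. The space of lattices $M$ such that $M$ and $\Phi M$ are in relative position $\kappa$ has dimension at most $\rho(\kappa)-\rho(\nu)-\frac12\df$.
\item Convolution is semismall. In particular, fix two lattices in relative position $\kappa$, and consider the decreasing chains from one to the other whose quotients are killed by a uniformizer and have given lengths $r_j$. They form a space of dimension at most $\frac12\sum_jr_j(h-r_j)-\rho(\kappa)$.
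\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $x\in\Aspl(\Omega)$, with abelian variety $A$. By the Dieudonn\'e--Manin theorem, there are a $p$-divisible group $X_0$ over $k$ with an action of $\OO$, and an $\OO$-linear isogeny $X_0\otimes\Omega\to A[p^\infty]$. It comes from an isogeny $A_0\to A$ of $p$-power degree, with $A_0[p^\infty]=X_0\otimes\Omega$. We polarize $A_0$ by the pullback of $\lambda$. By Lemma \ref{lem:leaf}, $A_0$ with all these structures depends on at most $c$ parameters.

Let $M$ be the Dieudonn\'e module of $A$, seen as a lattice in the isocrystal of $X_0\otimes\Omega$. We have $H=M/pM$ and $\cF=VM/pM$, so the splitting is a chain of lattices from $M$ to $VM$. Fix a prime $v$, of residue degree $f$, and a homomorphism $\tau$ with kernel $v$. The operator $V$ permutes cyclically the $f$ components of the isocrystal at $v$. We move the corresponding $f$ components of the chain to the component $\tau$ by $1,V,\dots,V^{f-1}$, and put them end to end. This gives a chain from $M_\tau$ to $V^fM_\tau$. Its quotients are killed by $\pi$, and their lengths are the $r_\sigma$ for the embeddings $\sigma$ inducing $v$. Conversely, this chain determines $M$ and the splitting at $v$, over any perfect field over which it is defined.

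We apply the first result of Zhu to $M_\tau$ and $\Phi=V^{-f}$, which has Newton vector $-\nu_v$ and defect $\df_v$, and then the second to the chain. Since $\rho(-\kappa)=\rho(\kappa)$, the terms in $\kappa$ cancel. Summing over $v$, we find that $M$ and the splitting together depend on at most
\[\frac{D'}2-\sum_v\Big(\rho(\nu_v)+\frac12\df_v\Big)\]
parameters. The kernel of $A_0\to A$ is determined by $M$. So $x$ descends to any algebraically closed subfield to which $A_0$, $M$ and the splitting descend. It remains to add $c$, given by \eqref{eq:cU} or \eqref{eq:cS}, and to note that $D=D'/2$ if $L\neq L^+$, while $D=(D'+nm)/2$ if $L=L^+$.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $x\in\Aspl(k)$. By Propositions \ref{prop:lower} and \ref{prop:upper}, the local ring at $x$ has dimension at least $D+1$, while its quotient by a uniformizer $\varpi$ of $K$ has dimension at most $D$. So this quotient has dimension exactly $D$, and $x$ lies on an irreducible component which is not contained in the special fiber. This proves the first assertion. Under the additional hypothesis, the $D'-D$ equations of Proposition \ref{prop:lower} together with $\varpi$ cut out a ring of dimension $D$ in a regular local ring of dimension $D'+1$. They therefore form a regular sequence, which proves the second assertion.
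\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signature}]
Suppose that $\widetilde A$ is a lift of signature $r$, and let $S\subset\Sigma_\tau$. The cokernel of $\prod_{\sigma\in S}(\iota(\pi)-\sigma(\pi))$ on $\Lie(\widetilde A)_\tau$ has generic rank $\sum_{\sigma\in S}r_\sigma$, and it is free if $S=\Sigma_\tau$. Its special fiber is $\Lie(A)_\tau/\pi^{|S|}\Lie(A)_\tau$. This gives \eqref{eq:hodge}.

Conversely, suppose that the Hodge condition holds. By Proposition \ref{prop:exist}, the triple comes from a point $x\in\Aspl(k)$. By Theorem \ref{thm:flat}, $x$ lies on an integral closed subscheme which is flat over $\OO_K$. It is thus the reduction of a point with values in the ring of integers of a finite extension of $K$, and this point is a lift of signature $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d_\tau=\dim\Lie(A)_\tau$. If there is a lift, its signature satisfies $d_\tau=\sum_{\sigma\in\Sigma_\tau}r_\sigma$, so the condition is necessary.

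Conversely, suppose that $d_\tau+d_{\bar\tau}=e_\tau h$ for all $\tau$. There is a signature such that, on each $\Sigma_\tau$, the $r_\sigma$ differ by at most one and have sum $d_\tau$. Indeed, if $\tau\neq\bar\tau$ we choose such integers on $\Sigma_\tau$ and put $r_{\bar\sigma}=h-r_\sigma$. If $\tau=\bar\tau$ we take $\{r_\sigma,r_{\bar\sigma}\}=\{\lfloor h/2\rfloor,\lceil h/2\rceil\}$; note that $h$ is even when $L=L^+$, because the rational Tate modules are then symplectic over $L$. The dimensions of the quotients $\pi^{j-1}\Lie(A)_\tau/\pi^j\Lie(A)_\tau$, for $1\leq j\leq e_\tau$, form a non-increasing sequence of integers with sum $d_\tau$. Among such sequences, the one whose terms differ by at most one has the smallest partial sums. So the Hodge condition holds, and Theorem \ref{thm:signature} applies.
\end{proof}

\subsection{The ordinary locus}

Suppose that $L=L^+$, so that $r_\sigma=m$ for all $\sigma$. Let $\Akot\subset\cA$ be the closed subscheme where $\det(a\mid\Lie A)=\mathrm N_{L/\QQ}(a)^m$, as polynomial functions of $a\in\OO$.

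\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
A $k$-point of $\cA$ lies in $\Akot$ if and only if $d_\tau=e_\tau m$ for all $\tau$. As we have just seen, this implies the Hodge condition. So $\Aspl$ maps onto $\Akot$, and the generic fiber of $\Akot$ is dense. This generic fiber is a union of Hilbert--Siegel varieties of dimension $D$, so $\Akot\otimes k$ has pure dimension $D$.

Consider a simple summand of $A[v^\infty]$ of slope $\nu/n_v$ with $0<\nu<n_v$, and let $a$ be the denominator of $\nu$. It contributes $a-1$ to $\df_v$, and the positive integer $a\min(\nu,n_v-\nu)$ to the sum in the definition of $\varepsilon_v$. So it contributes at least $a/2$ to $\varepsilon_v$. These integers $a$ add up to $2(m-f_v(A))$, whence $\varepsilon_v\geq m-f_v(A)$. By Proposition \ref{prop:upper}, the closed locus $W_f$ where $f_v(A)\leq f_v$ for all $v$ has dimension at most $D-\sum_v(m-f_v)$. In particular the non-ordinary locus has dimension less than $D$, and the ordinary locus is dense.

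For the opposite inequality we use descending induction on $f=(f_v)$, starting from the case where all $f_v$ equal $m$. Let $Z$ be a component of $W_f$, with $f_w<m$ for some $w$, and let $f'$ be obtained by adding one to $f_w$. Then $Z$ lies in a component $Z'$ of $W_{f'}$. Either $Z=Z'$, or $Z$ is a component of the locus in $Z'$ where the \'etale height of $A[w^\infty]$ is smaller than at the generic point. By purity of the $p$-rank \cite[Proposition 5]{Zi}, this locus has pure codimension one. Hence $\dim Z\geq\dim Z'-1$, as required.
\end{proof}

\appendix

\section{An example with a non-maximal order}

We show that, for a non-maximal order, the triple may fail to lift even though its Lie algebra lifts. Let $L$ be totally real of degree $g\geq5$. Let $A$ be the abelian variety at a geometric generic point $\Spec k$ of the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$ over $\overline{\mathbb F}_p$. This locus has dimension $\lfloor g^2/4\rfloor>g$ by \cite{LO}. So $A$ does not descend to a field of transcendence degree at most $g$ over $\mathbb F_p$.

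The algebra $\End(A)\otimes\QQ$ contains $M_g(\QQ)$, and therefore $L$. Choose a positive multiple $s$ of $p$ such that $s\OO\subset p\End(A)$, and put $\OO'=\ZZ+s\OO$. By \cite[Lemma 9.2]{Ko}, $A$ has a polarization compatible with $\OO'$. The order $\OO'$ acts on $\Lie(A)$ through its quotient $\ZZ/p$. Hence $\Lie(A)$ is the reduction of the $\OO'$-module $\bigoplus_{\sigma\in\Sigma}\OO_K$, which has the right signature.

Nevertheless, the triple has no lift. Indeed, the corresponding moduli space over $\ZZ_{(p)}$ is of finite type, and its generic fiber is a union of Hilbert modular varieties, of dimension $g$. The special fiber of the closure of this generic fiber has dimension at most $g$, so it cannot contain the point defined by $A$.

\begin{thebibliography}{BH23}

\bibitem[BBM]{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

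\bibitem[BH17]{BH17} S. Bijakowski, V. Hernandez, \emph{Groupes $p$-divisibles avec condition de Pappas--Rapoport et invariants de Hasse}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem[BH23]{BH23} S. Bijakowski, V. Hernandez, \emph{On the geometry of the Pappas--Rapoport models for PEL Shimura varieties}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem[CCO]{CCO} C.-L. Chai, B. Conrad, F. Oort, \emph{Complex multiplication and lifting problems}, Math. Surveys Monogr. 195, Amer. Math. Soc., 2014.

\bibitem[DP]{DP} P. Deligne, G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994).

\bibitem[De]{De} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Univ. Hamburg 14 (1941).

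\bibitem[Ga]{Ga} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957).

\bibitem[G\"o]{Go} U. G\"ortz, \emph{Topological flatness of local models in the ramified case}, Math. Z. 250 (2005).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem[LM]{LM} S. Y. Lee, K. Madapusi, \emph{$p$-isogenies with $G$-structure and their applications}, preprint.

\bibitem[LO]{LO} K.-Z. Li, F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mu]{Mu} D. Mumford, \emph{Bi-extensions of formal groups}, in Algebraic Geometry (Bombay, 1968), Oxford Univ. Press, 1969.

\bibitem[NO]{NO} P. Norman, F. Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980).

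\bibitem[Oo87]{Oo87} F. Oort, \emph{Lifting algebraic curves, abelian varieties, and their endomorphisms to characteristic zero}, in Algebraic Geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. 46, Part 2, 1987.

\bibitem[Oo04]{Oo04} F. Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. 17 (2004).

\bibitem[OZ]{OZ} F. Oort, T. Zink, \emph{Families of $p$-divisible groups with constant Newton polygon}, Doc. Math. 7 (2002).

\bibitem[PR05]{PR05} G. Pappas, M. Rapoport, \emph{Local models in the ramified case II. Splitting models}, Duke Math. J. 127 (2005).

\bibitem[PR09]{PR09} G. Pappas, M. Rapoport, \emph{Local models in the ramified case III. Unitary groups}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[RZ]{RZ} M. Rapoport, T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton Univ. Press, 1996.

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

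\bibitem[We]{We} T. Wedhorn, \emph{Ordinariness in good reductions of Shimura varieties of PEL-type}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\bibitem[Yu02]{Yu02} C.-F. Yu, \emph{Lifting abelian varieties with additional structures}, Math. Z. 242 (2002).

\bibitem[Yu03]{Yu03} C.-F. Yu, \emph{On reduction of Hilbert--Blumenthal varieties}, Ann. Inst. Fourier 53 (2003).

\bibitem[Zh]{Zh} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\bibitem[Zi]{Zi} T. Zink, \emph{On the slope filtration}, Duke Math. J. 109 (2001).

\end{thebibliography}

\end{document}
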